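# Faithfulness for the stable limit DAHA: all parameters, the optimal rank, and the double Dyck path algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ion and Wu proved that the standard representation of the stable limit double affine Hecke algebra is faithful over $\mathbb Q(q,t)$. We show that, over any commutative ring in which $t$ is invertible, it is faithful exactly when $q(1-t)$ is not a zero divisor. We also find the exact finite rank at which relations of a given $Y$-degree are detected. We then determine the kernel of the map to the finite rank DAHA and extend the Ion–Wu theorem to invertible generators. Finally, we prove that the polynomial representation of the double Dyck path algebra $\mathbb B_{q,t}$ is faithful.

## 1. Introduction

### 1.1. Setting

Let $R$ be a nonzero commutative ring, $t\in R^\times$ and $q\in R$. Put $\mathcal H(0)=R$. For $r\ge1$, let $\mathcal H(r)$ be the $R$-algebra generated by $T_1,\dots,T_{r-1}$ and $X_i,Y_i$ $(1\le i\le r)$, subject to the braid relations for the $T_i$ and
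$$
\begin{gathered}
(T_i-1)(T_i+t)=0,\qquad X_{i+1}=tT_i^{-1}X_iT_i^{-1},\qquad Y_{i+1}=t^{-1}T_iY_iT_i,\\
[X_i,X_j]=[Y_i,Y_j]=0,\qquad [T_i,X_j]=[T_i,Y_j]=0\quad (j\ne i,i+1),\\
Y_1T_1X_1=X_2Y_1T_1 .
\end{gathered}
$$
The *stable limit DAHA* of [IW1] is $\mathcal H^+=\varinjlim\mathcal H(r)$. These algebras are graded by $X$-degree and by $Y$-degree. Write $\mathcal H(r)_{\le m}$ for the part of $Y$-degree at most $m$. A *standard word* is a product $u_1\cdots u_rT_w$, where $w\in S_r$ and $u_i$ is a word in $X_i,Y_i$.

Let $P_k=R[x_1,\dots,x_k]$ and $e_r=x_1\cdots x_r$. For $r\le k$, Cherednik's polynomial representation $\rho_k$ of $\mathcal H(r)$ on $P_k$ is given by
$$
X_i=x_i,\qquad T_i=s_i+(1-t)x_i\frac{1-s_i}{x_i-x_{i+1}},\qquad Y_1=t^k\pi T_{k-1}^{-1}\cdots T_1^{-1}, \tag{1}
$$
where $\pi F=F(x_2,\dots,x_k,qx_1)$.

The *standard representation* of $\mathcal H^+$ is the limit of these constructed in [IW1]. Its space is
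$$\mathcal P=\bigcup_n P_n\otimes \operatorname{Sym}[\mathbf X_n],\qquad \mathbf X_n=x_{n+1}+x_{n+2}+\cdots .$$
We explain in §1.4 why it is defined over every $R$.

Over a field with $q\neq0$, let $\widehat{\mathcal H}(r)$ be obtained from $\mathcal H(r)$ by adjoining inverses of all $X_i,Y_i$. The DAHA $\mathbb H_k$ of $GL_k$ is the quotient of $\widehat{\mathcal H}(k)$ by the relation $Y_1X_1\cdots X_k=qX_1\cdots X_kY_1$. We write $\varphi_k$ for the natural maps from $\mathcal H(r)$ and $\widehat{\mathcal H}(r)$ to $\mathbb H_k$.

### 1.2. Previous results

For generic $q,t$, Ion and Wu proved that the standard words form a basis of $\mathcal H^+$ and that $\mathcal P$ is faithful [IW2, §7 and Theorem E]. They noted that faithfulness fails at $t=1$. Their proof expands around $t=1$. It also uses the faithfulness of the polynomial representation of $\mathbb H_k$, which fails when $q$ is a root of unity. They asked whether the kernel of $\varphi_k$ on $\mathcal H(k)$ is generated by one explicit quadratic element [IW2, Remark 8.1].

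The double Dyck path algebra $\mathbb B_{q,t}$ of Carlsson, Gorsky and Mellit [CGM] has a polynomial representation built from subspaces of $\mathcal P$ [IW1, BW]. González, Gorsky and Simental proved that its spherical subalgebra acts faithfully. They record faithfulness for the whole algebra as unknown [GGS, §1.2].

We know of no later improvement of these results.

### 1.3. New results

**Theorem A.** *Let $R$, $t\in R^\times$ and $q\in R$ be arbitrary.*

1. *The standard words form an $R$-basis of $\mathcal H(r)$. In particular $\mathcal H(r)\subset\mathcal H^+$.*
2. *The standard representation is faithful if and only if $q(1-t)$ is not a zero divisor.*
3. *Suppose that $q(1-t)$ is not a zero divisor and $k\ge r\ge1$. Then $\rho_k$ is injective on $\mathcal H(r)_{\le m}$ if and only if $k\ge r+m$.*
4. *If $R$ is a field and $q(1-t)\ne0$, then every nonzero submodule of $\mathcal P$ is faithful.*

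Over a field of any characteristic, the only exceptional values are therefore $q=0$ and $t=1$. Faithfulness holds, for example, at $q=1$, $t=-1$ over $\mathbb F_3$.

The bound in (3) does not depend on the $X$-degree. The number $r+m$ occurs in [IW2, §8] as the rank needed to write down certain PBW elements, but no optimal threshold is established there.

The next theorem answers the question of Ion and Wu. Put $J=T_1\cdots T_{k-1}T_{k-1}\cdots T_1$.

**Theorem B.** *Over a field with $q\ne0$, the kernel of $\varphi_k:\mathcal H(k)\to\mathbb H_k$ is the two-sided ideal generated by $Y_1X_1-qt^{1-k}X_1Y_1J$.*

The Ion–Wu theorem says that the $T_i,X_i,Y_i$ satisfy no further relations in all large ranks. This remains true when inverses are allowed.

**Theorem C.** *Let $K$ be a field with a valuation ring $(\mathcal O,\mathfrak m)$ such that $q\in\mathcal O^\times$ and $0\ne 1-t\in\mathfrak m$. Then the products $g_1\cdots g_rT_w$, with $g_i$ a reduced word in $X_i^{\pm1},Y_i^{\pm1}$, form a basis of $\widehat{\mathcal H}(r)$. Every nonzero $u\in\widehat{\mathcal H}(r)$ has $\varphi_k(u)\ne0$ for all sufficiently large $k$.*

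The hypothesis holds for $K=\mathbb Q(q,t)$, with $\mathcal O=\mathbb Q(q)[t]_{(t-1)}$. We do not know whether $q(1-t)\neq0$ alone suffices in Theorem C.

**Theorem D.** *Over $\mathbb Q(q,t)$, the polynomial representation of $\mathbb B_{q,t}$ is faithful. This holds both for the algebra of [CGM] and for the version in [GGS] with the generators $z_i$ inverted.*

The proof of Theorem A strips letters from the left of a word, as in Fox's free differential calculus [F]. Removing one letter $Y_1$ costs one variable. The compatibility of Cherednik operators with setting a variable to zero goes back to Knop [K] and to [IW1]. The decisive ingredient here is the first-order formula of Lemma 4. We do not use the basis theorem or the faithfulness theorem of [IW2].

### 1.4. Facts we quote

**The standard representation.** The $T_i$ and $X_i$ act on $\mathcal P$ by (1). For $F=f(x_1,\dots,x_{n-1})\,x_n^a\,G[\mathbf X_{n-1}]$, [IW1, Proposition 6.32] (also [IW2, Proposition 5.2]) gives
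$$
Y_1T_1\cdots T_{n-1}F=t^nf(x_2,\dots,x_n)\,G[\mathbf X_n+qx_1]\sum_{j=1}^a(qx_1)^jh_{a-j}[(1-t)\mathbf X_n]. \tag{2}
$$
Here we have expanded their formula using $h_j[(1-t)x]=(1-t)x^j$ for $j\geq 1$.

Such $F$ span $P_n\otimes\operatorname{Sym}[\mathbf X_n]$ integrally. So the representation is defined over $\mathbb Z[q,t^{\pm1}]$, and over any $R$ by base change.

Let $\Pi_k:\mathcal P\to P_k$ set $x_i=0$ for $i>k$. These maps are jointly injective. By [IW2, §4.6],
$$
\Pi_kY_1F=\rho_k(Y_1)\Pi_kF\qquad(F\in x_1\mathcal P). \tag{3}
$$
This identity also survives base change.

**The DAHA** [C, H]. Over a field $K$ with $qt\neq0$, each of the families $X^\mu Y^\nu T_w$ and $Y^\nu X^\mu T_w$ $(\mu,\nu\in\mathbb Z^k,\ w\in S_k)$ is a basis of $\mathbb H_k$. Formulas (1), with $\pi=\tau_1s_1\cdots s_{k-1}$, embed $\mathbb H_k$ in the skew group ring
$$
K(x_1,\dots,x_k)[\tau_1^{\pm1},\dots,\tau_k^{\pm1}]\rtimes S_k,\qquad \tau_ix_j=q^{\delta_{ij}}x_j\tau_i. \tag{4}
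$$

**Dedekind's lemma.** Let $\sum c_\gamma\gamma$ be a finite sum, where the $\gamma$ are distinct $K$-automorphisms of $K(x_1,\dots,x_k)$ and the $c_\gamma$ are rational functions. If it kills a nonzero ideal $fP_k$, then all $c_\gamma=0$. This is the independence of characters applied to $\sum c_\gamma\gamma(f)\gamma$.

## 2. Spanning sets and the proof of Theorem B

Raising all indices by one defines a homomorphism $\operatorname{sh}:\mathcal H(r-1)\to\mathcal H(r)$. Only the last defining relation needs checking:
$$
\begin{aligned}
Y_2T_2X_2&=T_1Y_1T_2^{-1}T_1T_2X_1T_1^{-1}
=T_1T_2^{-1}X_2Y_1T_1T_2T_1^{-1}\\
&=T_1(T_2^{-1}X_2T_2^{-1})Y_1T_1T_2=X_3Y_2T_2 .
\end{aligned}
$$
Let $\mathcal H'$ be the image of $\operatorname{sh}$. The same defining relation can be written as
$$
X_2Y_1=Y_1\,T_1X_1T_1^{-1},\qquad Y_2X_1=X_1\,T_1^{-1}Y_1T_1. \tag{5}
$$
For $r\geq2$, the algebra $\mathcal H'$ is generated by $X_2,Y_2$ and the $T_i$ with $i\ge2$. For $r=1$ it is $R$. Therefore
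$$
\mathcal H'X_1\subset X_1\mathcal H(r),\qquad \mathcal H'Y_1\subset Y_1\mathcal H(r). \tag{6}
$$

The elements $s_1\cdots s_{j-1}$ $(1\le j\le r)$ are the minimal right coset representatives for $\langle s_2,\dots,s_{r-1}\rangle$ in $S_r$. So the standard words of $\mathcal H(r)$ are exactly the expressions
$$
u_1\operatorname{sh}(v)\,T_1\cdots T_{j-1}, \tag{7}
$$
where $u_1$ is a word in $X_1,Y_1$, $v$ is a standard word of $\mathcal H(r-1)$, and $1\le j\le r$.

**Lemma 1** (cf. [IW2, §7]). *The standard words span $\mathcal H(r)$.*

*Proof.* Let $H$ be the span of the $T_w$. The relations show that $\sum_iX_iH$ and $\sum_iY_iH$ are stable under left multiplication by $H$. Hence $\mathcal H(r)$ is spanned by words in the $X_i,Y_i$ followed by some $T_w$.

Applying (6) to the first letter of index $1$, if there is one, gives
$$
\mathcal H(r)=X_1\mathcal H(r)+Y_1\mathcal H(r)+\sum_{j=1}^r\mathcal H'\,T_1\cdots T_{j-1}.
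$$
All summands are graded. The lemma follows from (7) by induction on $r$ and on the degree. ∎

Using $T_i^{-1}X_i=t^{-1}X_{i+1}T_i$ and $\pi x_k=qx_1\pi$ in (1), we obtain
$$
Y_1X_1=qt^{1-k}X_1Y_1J. \tag{8}
$$
This holds both on $P_k$ and in the ring (4).

**Lemma 2.** *The quotient of $\mathcal H(k)$ by the relation (8) is spanned by the elements $X^\mu Y^\nu T_w$ with $\mu,\nu\in\mathbb Z_{\ge0}^k$.*

*Proof.* In the quotient put
$$U=HX_1H=\sum_i X_iH,\qquad W=HY_1H=\sum_i Y_iH.$$
Let $H'$ be the subalgebra generated by $T_2,\dots,T_{k-1}$. It commutes with $X_1$ and $Y_1$. We have $H=H'+H'T_1H'$, where the second term is omitted if $k=1$.

Now $Y_1X_1\in UW$ by (8), and $Y_1T_1X_1=X_2Y_1T_1\in UW$. Thus $WU\subset UW$. The quotient is therefore $\sum_{d,m}U^dW^m$, with $U^0=W^0=H$. ∎

*Proof of Theorem B.* The map $\varphi_k$ factors through this quotient. It sends the spanning set of Lemma 2 to a linearly independent set. ∎

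## 3. Setting a variable to zero

For $1\le j\le k$, define $\varepsilon_j:P_k\to P_{k-1}$ by
$$
\varepsilon_jF=F(x_1,\dots,x_{j-1},0,x_j,\dots,x_{k-1}).
$$
Operators written to the left of $\varepsilon_j$ act in rank $k-1$. Direct substitution in (1) gives
$$
\begin{gathered}
\varepsilon_iT_i=\varepsilon_{i+1},\qquad \varepsilon_jT_i=T_{i-1}\varepsilon_j\ \ (j<i),\qquad \varepsilon_jT_i=T_i\varepsilon_j\ \ (j>i+1),\\
\varepsilon_1\pi=\varepsilon_k,\qquad \varepsilon_{j+1}\pi=\pi\varepsilon_j\ \ (j<k).
\end{gathered} \tag{9}
$$
In particular, $\varepsilon_j=\varepsilon_1T_1\cdots T_{j-1}$.

**Lemma 3.** *Let $1\le r\le k$.*

*(a) We have $\varepsilon_1X_1=0$ and $\varepsilon_1Y_1=t^k\varepsilon_1$. For $v\in\mathcal H(r-1)$ and $j\le r$,*
$$\varepsilon_1\,\rho_k\big(\operatorname{sh}(v)T_1\cdots T_{j-1}\big)=\rho_{k-1}(v)\,\varepsilon_j .$$

*(b) The ideal $e_rP_k$ is stable under $\mathcal H(r)$.*

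*(c) If $r<k$, $u\in\mathcal H(r)$ and $F\in e_rP_k$, then $\varepsilon_k\rho_k(u)F=\rho_{k-1}(u)\varepsilon_kF$.*

*Proof.* (a) Clearly $\varepsilon_1X_1=0$. By (9), $\varepsilon_1Y_1=t^k\varepsilon_kT_{k-1}^{-1}\cdots T_1^{-1}=t^k\varepsilon_1$.

For the last formula it suffices to take $j=1$ and $v$ among the generators $T_i,X_i,Y_1$. The first two cases are immediate. For the third,
$$
\varepsilon_1Y_2=t^{k-1}\varepsilon_2\pi T_{k-1}^{-1}\cdots T_2^{-1}=t^{k-1}\pi T_{k-2}^{-1}\cdots T_1^{-1}\varepsilon_1=Y_1\varepsilon_1 .
$$

(b) We have $e_rP_k=\bigcap_{j\le r}\ker\varepsilon_j$. By (a), (7) and Lemma 1, the map $\varepsilon_1\rho_k(u)$ kills $e_rP_k$ for every $u\in\mathcal H(r)$. Hence so does $\varepsilon_j\rho_k(u)=\varepsilon_1\rho_k(T_1\cdots T_{j-1}u)$, for each $j\le r$.

(c) By (b) it suffices to check generators, and only $Y_1$ needs attention. Since $tT_i^{-1}=T_i-(1-t)$, equations (9) give
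$$
\begin{aligned}
\varepsilon_kY_1&=t^{k-1}\pi\big(\varepsilon_k-(1-t)\varepsilon_{k-1}\big)T_{k-2}^{-1}\cdots T_1^{-1}\\
&=Y_1\varepsilon_k-t^{k-1}(1-t)\pi\varepsilon_1 .
\end{aligned}
$$
The last term kills $F$. ∎

Define $D:x_1P_k\to P_{k-1}$ by $DF=\varepsilon_1(F/x_1)$.

**Lemma 4.** *For $k\ge2$ and $F\in e_{k-1}P_k$,*
$$
D\,(Y_1-qt^k)F=qt(1-t)\,T_{k-2}\cdots T_1\big(x_1^{-1}\varepsilon_kF\big).
$$

*Proof.* Write $F=x_1F'$. By (8), Lemma 3(a) and (9),
$$
DY_1F=qt^{1-k}\varepsilon_1Y_1JF'=qt\,\varepsilon_1JF'=qt\,\varepsilon_kT_{k-1}\cdots T_1F' .
$$
The quadratic relation gives $\varepsilon_jT_{j-1}=\varepsilon_{j-1}T_{j-1}^2=(1-t)\varepsilon_j+t\varepsilon_{j-1}$. Iterating,
$$
\varepsilon_kT_{k-1}\cdots T_1=t^{k-1}\varepsilon_1+(1-t)\sum_{j=2}^kt^{k-j}\,T_{j-2}\cdots T_1\,\varepsilon_j .
$$
Finally, $\varepsilon_1F'=DF$, $\varepsilon_jF'=0$ for $1<j<k$, and $\varepsilon_kF'=x_1^{-1}\varepsilon_kF$. ∎

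## 4. Proof of Theorem A

**Proposition 5.** *Suppose that $q(1-t)$ is not a zero divisor, $k\ge r+m$, and $N\ge0$. Then the standard words of $\mathcal H(r)$ of $Y$-degree at most $m$ act by linearly independent operators on $e_k^NP_k$.*

*Proof.* The ring $R$ embeds in its localization at $q(1-t)$, so we may assume that $q$ and $1-t$ are units.

Multiplication by $e_k$ commutes with the $T_i$, and $\pi e_k=qe_k\pi$. Hence a word $v$ of $Y$-degree $l$ satisfies $\rho_k(v)e_k^N=q^{Nl}e_k^N\rho_k(v)$. For each $k$, it therefore suffices to treat $N=0$.

We use induction on $k$, for all $r,m$ at once. The case $r=0$, which includes $k=0$, is trivial. Let $r\ge1$.

Suppose that $u$ is a nonzero *formal* linear combination of standard words of $Y$-degree at most $m$, with $\rho_k(u)=0$. Choose $u$ so that the largest $X$-degree occurring in it is as small as possible.

Left multiplication by $X_1$ or $Y_1$ takes standard words to standard words. Separating off the first letter, and using $Y_1b=(Y_1-qt^k)b+qt^kb$ repeatedly, we can write formally
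$$
u=u_0+X_1a+(Y_1-qt^k)\,b,\qquad u_0=\sum_{j=1}^r\operatorname{sh}(v_j)T_1\cdots T_{j-1}.
$$
Here $a$ and $b$ are combinations of standard words of $\mathcal H(r)$, of $Y$-degree at most $m$ and $m-1$ respectively. The $v_j$ are combinations of standard words of $\mathcal H(r-1)$ of $Y$-degree at most $m$.

*Step 1: $b=0$.* This is automatic if $m=0$. Let $m\ge1$, so that $r\le k-1$.

By Lemma 3(b), the ideal $M=e_{k-1}P_k$ is stable under $\mathcal H(k-1)$, and hence under $\mathcal H(r)$. By (6), $x_1M$ is stable under $\mathcal H'$.

Take $G\in e_{k-1}^2P_{k-1}\subset M$. For $j\le r$, the polynomial $T_1\cdots T_{j-1}G$ is still divisible by $e_{k-1}^2$, so it lies in $x_1M$. Thus $\rho_k(u_0)G\in x_1M$. Also $\rho_k(X_1a)G\in x_1M$. Since $D$ kills $x_1M$,
$$
0=D\rho_k(u)G=D(Y_1-qt^k)\rho_k(b)G .
$$
Lemma 4, applied to $\rho_k(b)G\in M$, gives $\varepsilon_k\rho_k(b)G=0$. By Lemma 3(c), $\rho_{k-1}(b)G=0$.

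So $b$ kills $e_{k-1}^2P_{k-1}$. As $r+(m-1)\le k-1$, the induction hypothesis gives $b=0$.

*Step 2: $u_0=0$.* By Step 1 and Lemma 3(a),
$$
0=\varepsilon_1\rho_k(u)=\sum_{i=1}^r\rho_{k-1}(v_i)\,\varepsilon_i .
$$
Fix $j\le r$ and $G\in e_{k-1}P_{k-1}$. Put $F=G(x_1,\dots,x_{j-1},x_{j+1},\dots,x_k)$. Then $\varepsilon_iF=\delta_{ij}G$, so $\rho_{k-1}(v_j)G=0$. As $(r-1)+m\le k-1$, the induction hypothesis gives $v_j=0$.

*Step 3.* Now $u=X_1a$. Multiplication by $x_1$ is injective, so $\rho_k(a)=0$. But $a$ is nonzero and has smaller $X$-degree than $u$. This is a contradiction. ∎

**Proof of A(1).** Over $\mathbb Z[q,t^{\pm1}]$, combine Lemma 1 and Proposition 5. The general case follows by base change.

**Proof of A(2).** We first claim that, for $u\in\mathcal H(r)$ and $k\ge r$,
$$
\Pi_k(uF)=\rho_k(u)\Pi_kF\qquad(F\in e_r\mathcal P). \tag{10}
$$
For the generators $T_i,X_1,Y_1$ this is either clear or is (3). For such a generator, Lemma 3(b) shows that $e_r$ divides $\Pi_k(uF)$ for all $k\geq r$. Thus $uF\in e_r\mathcal P$, and (10) extends to products.

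Suppose that $q(1-t)$ is not a zero divisor, and that $u\in\mathcal H(r)_{\le m}$ kills $\mathcal P$. Take $k=r+m$. By (10), $\rho_k(u)$ kills $e_kP_k$. Proposition 5 gives $u=0$.

Conversely, suppose that $q(1-t)$ is a zero divisor. Then some $c\ne0$ satisfies $cq=0$ or $c(1-t)=0$.

- If $cq=0$, then $cY_1$ acts as zero, by (2).
- If $c(1-t)=0$, then $c(Y_1X_1-qX_1Y_1)X_1$ acts as zero. This follows from (8) and (10), because $J\equiv1$ modulo $1-t$.

Both elements are nonzero by A(1).

**Proof of A(3).** Injectivity for $k\ge r+m$ is Proposition 5.

For the converse, consider the standard words $u_1X_2^{a_2}\cdots X_r^{a_r}$ of $Y$-degree $m$ and $X$-degree $d$. They span a free module of rank
$$\binom{d+r+m-1}{r+m-1}.$$
Since (8) is bihomogeneous, Lemma 2 shows that their images under $\rho_k$ lie in a module generated by
$$
k!\binom{m+k-1}{k-1}\binom{d+k-1}{k-1}
$$
elements. If $k<r+m$, the second number is smaller for large $d$. Over a nonzero commutative ring, $R^n$ cannot embed in a module with fewer than $n$ generators. So $\rho_k$ is not injective.

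**Proof of A(4).** Suppose that $u\in\mathcal H(r)_{\le m}$ kills a submodule containing some $F\ne0$. Choose $k\ge r+m$ with $\Pi_kF\ne0$. The submodule contains $e_rFP_k$. By (10), $\rho_k(u)$ kills the nonzero ideal $e_r(\Pi_kF)P_k$. Dedekind's lemma gives $\rho_k(u)=0$, and A(3) gives $u=0$. ∎

## 5. Proof of Theorem C

Put $\hbar=1-t$ and $\Bbbk=\mathcal O/\mathfrak m$. Let $\Gamma$ be the free group on $X,Y$.

The idea of comparing the order in $\hbar$ with the size of a permutation comes from [IW2, §8]. We use it to extract triangular representations of $\Gamma$, in the style of Magnus [M].

### 5.1. Spanning

Call the $X_i^{\pm1},Y_i^{\pm1}$ *letters*. Let $\mathcal M_d\subset\widehat{\mathcal H}(r)$ be the $\mathcal O$-span of all products of $T_i$'s and at most $d$ letters. It is a finitely generated $\mathcal O$-module.

Modulo $\hbar\mathcal M_d$, the defining relations let us treat the $T_i$ as simple transpositions that permute the indices of letters. By (5),
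$$
Y_2^{\pm1}X_1=X_1\,T_1^{-1}Y_1^{\pm1}T_1,\qquad X_1^{-1}Y_2^{\pm1}=T_1^{-1}Y_1^{\pm1}T_1\,X_1^{-1}.
$$
So letters with different indices may also be commuted modulo $\hbar\mathcal M_d$.

Hence the products $g_1\cdots g_rT_w$ with at most $d$ letters span $\mathcal M_d/\hbar\mathcal M_d$. By Nakayama's lemma they span $\mathcal M_d$.

It remains to show that a nontrivial linear combination of these products has nonzero image in the ring (4) for all large $k$.

### 5.2. A degeneration

Let $\mathcal O(x)$ be the valuation ring of the Gauss extension of the valuation to $K(x_1,\dots,x_k)$. Then $\mathcal O(x)/\mathfrak m\mathcal O(x)=\Bbbk(x_1,\dots,x_k)$. The $\tau_i$ preserve $\mathcal O(x)$ because $q$ is a unit.

For $w\in S_k$, put
$$
\operatorname{mv}(w)=\{j>r:w(j)\ne j\},\qquad [w]=\hbar^{|\operatorname{mv}(w)|}\,w .
$$
We have $\operatorname{mv}(ww')\subset\operatorname{mv}(w)\cup\operatorname{mv}(w')$, with equality when the union is disjoint. Therefore
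$$
\mathcal A=\bigoplus_{w\in S_k}\mathcal O(x)[\tau^{\pm1}]\,[w]
$$
is a subring of (4). In $\bar{\mathcal A}=\mathcal A/\mathfrak m\mathcal A$, the product $[w][w']$ equals $[ww']$ if $\operatorname{mv}(w)$ and $\operatorname{mv}(w')$ are disjoint. Otherwise it is zero.

Let $s_{ij}$ be the transposition of $i$ and $j$, and put $b_{ij}=x_i/(x_j-x_i)$. Formula (1) can be rewritten as $Y_1=t^k\tau_1\mathsf R_{1k}\cdots\mathsf R_{12}$, where
$$
\mathsf R_{ij}=1+t^{-1}\hbar\, b_{ij}(s_{ij}-1),\qquad \mathsf R_{ij}^{-1}=1-\hbar\, b_{ij}(s_{ij}-1).
$$
Thus all generators of $\widehat{\mathcal H}(r)$ and their inverses map into $\mathcal A$. Their images in $\bar{\mathcal A}$ are
$$
T_i\mapsto s_i,\qquad X_i\mapsto x_i,\qquad Y_i\mapsto\tau_i\big(1+b_{ik}[s_{ik}]\big)\cdots\big(1+b_{i,r+1}[s_{i,r+1}]\big). \tag{11}
$$

Fix $i\le r$. For $g\in\Bbbk[\Gamma]$, the image of $g(X_i,Y_i)$ is a combination of elements $[s_{ij_1}\cdots s_{ij_n}]$ with distinct $j_1,\dots,j_n>r$. The cycle $s_{ij_1}\cdots s_{ij_n}$ determines the sequence $(j_1,\dots,j_n)$. Multiplying two such elements concatenates their sequences, or gives zero if an index repeats.

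Now fix an *increasing* sequence $r<j_1<\dots<j_n\le k$. Put $j_0=i$ and $c_a=s_{ij_1}\cdots s_{ij_a}$. Terms whose sequence is not an initial segment of $(j_1,\dots,j_n)$ keep this property under right multiplication, so we may discard them.

The indices in (11) *decrease*, and $c_a(i)=j_a$. Hence, modulo the discarded terms,
$$
[c_a]X_i=x_{j_a}[c_a],\qquad [c_a]Y_i=\tau_{j_a}[c_a]+\tau_{j_a}b_{j_aj_{a+1}}[c_{a+1}],
$$
where the last term is absent for $a=n$.

Write $\xi_a=x_{j_a}$ and $\theta_a=\tau_{j_a}$. It follows that the coefficient of $[c_n]$ in $g(X_i,Y_i)$ is the $(0,n)$ entry $\psi_n(g)$ of the matrix $g(\mathsf X,\mathsf Y)$, where
$$
\mathsf X=\operatorname{diag}(\xi_0,\dots,\xi_n),\qquad
\mathsf Y=\operatorname{diag}(\theta_0,\dots,\theta_n)+\sum_{a<n}\theta_a\frac{\xi_a}{\xi_{a+1}-\xi_a}E_{a,a+1}.
$$

**Lemma 6.** *The linear maps $\psi_n$, $n\ge0$, are jointly injective on $\Bbbk[\Gamma]$.*

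*Proof.* Let $I$ be the ideal generated by $Z=YX-qXY$. The matrix $Z(\mathsf X,\mathsf Y)$ has entries $\theta_a\xi_a$ on the superdiagonal and zeros elsewhere. So $\psi_n$ kills $I^{n+1}$.

The quotient $I^n/I^{n+1}$ is spanned by the products $p_0Zp_1\cdots Zp_n$, where $p_a=X^{\alpha_a}Y^{\beta_a}$ with $\alpha_a,\beta_a\in\mathbb Z$. The map $\psi_n$ sends such a product to
$$
\Big(\prod_{a<n}\xi_a^{\alpha_a}\theta_a^{\beta_a}\theta_a\xi_a\Big)\,\xi_n^{\alpha_n}\theta_n^{\beta_n}.
$$
These elements are linearly independent over $\Bbbk$. Hence $\psi_n$ is injective on $I^n/I^{n+1}$.

It remains to see that $\bigcap_n I^n=0$. The algebra homomorphism $\psi_0$ restricts to a $\Gamma$-invariant character $\lambda:\Gamma'\to\Bbbk^\times$ of the commutator subgroup $\Gamma'$. Let $\mathfrak a$ be the kernel of $\lambda$ on $\Bbbk[\Gamma']$. Then $Z\in\Bbbk[\Gamma]\mathfrak a$, so
$$I^n\subset\Bbbk[\Gamma]\mathfrak a^n=\bigoplus_{\alpha,\beta} X^\alpha Y^\beta\,\mathfrak a^n.$$
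The automorphism $g\mapsto\lambda(g)g$ carries $\mathfrak a$ to the augmentation ideal of $\Bbbk[\Gamma']$. Since $\Gamma'$ is free, the powers of that ideal intersect in zero by the Magnus–Fox theorem [M, F]. ∎

### 5.3. Conclusion

Let $u$ be a nontrivial linear combination of the products $g_1\cdots g_rT_w$. Rescale it so that its coefficients lie in $\mathcal O$ and one of them equals $1$. Reducing the coefficients modulo $\mathfrak m$ gives elements $\bar u_w\in\Bbbk[\Gamma]^{\otimes r}$, for $w\in S_r$. Fix $w$ with $\bar u_w\ne0$.

Tensor products of jointly injective families are jointly injective. By Lemma 6 there are therefore $n_1,\dots,n_r$ with
$$(\psi_{n_1}\otimes\cdots\otimes\psi_{n_r})(\bar u_w)\ne0.$$

Let $k\ge r+\sum n_i$. Choose disjoint increasing sequences in $\{r+1,\dots,k\}$ of lengths $n_1,\dots,n_r$. Let $c^{(i)}$ be the corresponding cycle through $i$.

By (11), every permutation occurring in the image of $u$ in $\bar{\mathcal A}$ has the form $\gamma_1\cdots\gamma_rw'$. Here $w'\in S_r$, and the $\gamma_i$ are disjoint cycles, with $\gamma_i$ meeting $\{1,\dots,r\}$ exactly in $i$. This factorization is unique, because $w'$ is the first-return map of the permutation to $\{1,\dots,r\}$.

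The coefficient of $[c^{(1)}\cdots c^{(r)}w]$ is therefore $(\psi_{n_1}\otimes\cdots\otimes\psi_{n_r})(\bar u_w)$, with the tensor factors written in disjoint sets of variables. This is nonzero, so $\varphi_k(u)\ne0$. Theorem C follows. ∎

## 6. Proof of Theorem D

### 6.1. The algebra and its finite rank quotients

We work over $K=\mathbb Q(q,t)$. To match §1, we interchange the names $q,t$ used in [CGM, BW, GGS].

The algebra $\mathbb B$ has orthogonal idempotents $1_k$ $(k\ge0)$ and arrows $d_\pm:k\to k\pm1$. At vertex $k$ it has loops $T_1,\dots,T_{k-1},z_1,\dots,z_k$, which satisfy the same relations as the $T_i,Y_i$ in §1.1.

At vertices $k\ge1$ put $\omega=(d_+d_--d_-d_+)/(t-1)$. The remaining relations, on paths starting at $k$ and whenever all terms are defined, are
$$
\begin{gathered}
T_id_-=d_-T_i,\qquad z_id_-=d_-z_i,\qquad t\,\omega d_-=d_-\omega T_{k-1},\\
d_+T_i=T_{i+1}d_+,\qquad d_+z_i=z_{i+1}d_+,\qquad t\,d_+\omega=T_1\omega d_+,
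\end{gathered}\tag{12}
$$
$$
d_-^2T_{k-1}=d_-^2,\qquad T_1d_+^2=d_+^2, \tag{13}
$$
$$
z_1(t\,d_+d_--d_-d_+)=qt\,(d_+d_--d_-d_+)z_k. \tag{14}
$$
The proof below applies whether or not the $z_i$ are inverted. We quote two facts.

* **[CGM, §3.1].** At vertex $n\ge1$, put $y_1=\omega T_{n-1}\cdots T_1$ and $y_{i+1}=tT_i^{-1}y_iT_i^{-1}$. Then the $T_i,y_i$ satisfy the same relations as the $T_i,X_i$.

* **[BW, §§3.1–3.2].** The polynomial representation can be realized as $\mathcal V=\bigoplus_k\mathcal V_k$, where $\mathcal V_k=e_kP_k\otimes\operatorname{Sym}[\mathbf X_k]$. Fix $n$. For $k\le n$, the map $\Pi_n$ sends $\mathcal V_k$ onto the space $L_k$ of elements of $e_kP_n$ fixed by $T_{k+1},\dots,T_{n-1}$. It intertwines the generators between the vertices $0,\dots,n$ with the following operators on $L_k$:
$$
T_i,\qquad z_i=(qt)^{-1}Y_i,\qquad d_+=t^k\tilde\pi,\qquad d_-=(t^{n-k+1}-1)\,\sigma_{k-1}. \tag{15}
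$$
Here $\tilde\pi=X_1T_1^{-1}\cdots T_{n-1}^{-1}$, and $\sigma_j$ is the idempotent Hecke symmetrizer of $T_{j+1},\dots,T_{n-1}$.

Let $I_n\subset\mathbb B$ be the ideal generated by all $1_l$ with $l\ge n$.

The map $\Pi_n$ kills $\mathcal V_k$ for $k>n$. It also kills $d_-\mathcal V_{n+1}$. Indeed, for $F\in\mathcal V_{n+1}$, formula (15) in rank $n+1$ gives $\Pi_{n+1}d_-F=(t-1)\Pi_{n+1}F$, which is divisible by $x_{n+1}$.

Thus $L=\bigoplus_{k\le n}L_k$ is a quotient $\mathbb B$-module of $\mathcal V$, and $I_{n+1}L=0$.

### 6.2. A normal form

Let $C_n\subset1_n\mathbb B1_n$ be the subalgebra generated by $\omega$, the $T_i$ and the $z_i$, together with the $z_i^{-1}$ if they are present. Put $C_0=K1_0$.

**Lemma 7.** $\displaystyle 1_j\mathbb B1_k=\sum_{n\ge\max(j,k)}d_-^{\,n-j}\,C_n\,d_+^{\,n-k}$.

*Proof.* By (12), $C_{n-1}d_-\subset d_-C_n$ and $d_+C_{n-1}\subset C_nd_+$.

The span of all the spaces $d_-^aC_nd_+^b$ contains the idempotents. It is stable under left multiplication by $d_-$ and by every $C_l$. Stability under $d_+$ follows by induction on $a$, using $d_+d_-=d_-d_++(t-1)\omega$. ∎

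**Lemma 8.** *If $c\in C_n$ kills $L_n=e_nP_n$, then $c\in I_{n+1}$.*

*Proof.* This is clear for $n=0$, so let $n\geq1$.

At vertex $n$ we have $d_-d_+\in I_{n+1}$. Thus (14) gives $z_1\omega\equiv q\,\omega z_n$ modulo $I_{n+1}$. Also, (12) gives $\omega z_i=z_{i+1}\omega$ for $i<n$.

Modulo $I_{n+1}$, we can therefore move all $z$'s to the left of $\omega$ and of the $T_i$. By the first quoted fact, $C_n$ is then spanned modulo $I_{n+1}$ by the elements $z^\nu y^\mu T_w$.

On $L_n$, formula (15) gives $\omega=d_+d_-/(t-1)=t^{n-1}\tilde\pi$, so $y_i=t^{n-1}X_i$. Thus $z^\nu y^\mu T_w$ acts as a nonzero multiple of $Y^\nu X^\mu T_w$.

The latter elements are linearly independent in the ring (4). Since $q$ is not a root of unity, distinct elements $\tau^\lambda w$ give distinct field automorphisms. By Dedekind's lemma, the $Y^\nu X^\mu T_w$ remain independent as operators on $e_nP_n$. The lemma follows. ∎

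**Lemma 9.** *Let $\sigma'$ be the idempotent Hecke symmetrizer of $T_1,\dots,T_{n-k-1}$. Then $d_+^{\,n-k}L_k=\sigma'L_n$.*

*Proof.* For $0\le i<n$ we have
$$
\tilde\pi\,e_i=t^{-i}e_{i+1}\,T_1\cdots T_i\,T_{i+1}^{-1}\cdots T_{n-1}^{-1}.
$$
So $\tilde\pi^{\,n-k}$ is a bijection from $e_kP_n$ onto $e_nP_n$.

The affine Hecke relations $\tilde\pi T_i=T_{i+1}\tilde\pi$ $(i\le n-2)$ and $\tilde\pi^2T_{n-1}=T_1\tilde\pi^2$ give
$$\tilde\pi^{\,n-k}T_{k+i}=T_i\,\tilde\pi^{\,n-k}\qquad(1\le i<n-k).$$
The bijection therefore carries the vectors fixed by $T_{k+1},\dots,T_{n-1}$ onto the vectors fixed by $T_1,\dots,T_{n-k-1}$. ∎

### 6.3. Conclusion

The annihilator of $\mathcal V$ is an ideal, so it suffices to consider an element $\beta\in1_j\mathbb B1_k$ that kills $\mathcal V$. We show by induction that $\beta\in I_n$ for all $n$. This is clear for $n\le\max(j,k)$.

Suppose that $n\ge\max(j,k)$ and $\beta\in I_n$. Then $\beta\in1_j\mathbb B1_n\mathbb B1_k+I_{n+1}$. Applying Lemma 7 to $1_j\mathbb B1_n$ and to $1_n\mathbb B1_k$ gives
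$$
\beta\equiv d_-^{\,n-j}\,c\,d_+^{\,n-k}\pmod{I_{n+1}}
$$
for some $c\in C_n$.

Relations (12) and (13) give $d_-^{\,n-j}\sigma_j=d_-^{\,n-j}$ and $\sigma'd_+^{\,n-k}=d_+^{\,n-k}$. So we may assume that $c=\sigma_jc\,\sigma'$.

Both $\beta$ and $I_{n+1}$ kill the rank $n$ quotient $L$. By (15), $d_-^{\,n-j}$ acts on $L_n$ as a nonzero multiple of $\sigma_j$. Lemma 9 now yields
$$
0=\sigma_j\,c\,d_+^{\,n-k}L_k=\sigma_j\,c\,\sigma'L_n=cL_n .
$$
By Lemma 8, $c\in I_{n+1}$. Hence $\beta\in I_{n+1}$, which completes the induction.

Finally, $\mathbb B$ is graded by the number of arrows $d_+$. A path that starts at $k$ and visits a vertex $\ge n$ has degree at least $n-k$. So $\bigcap_nI_n1_k=0$, and $\beta=0$. ∎
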